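# Deterministic gossiping in directed radio networks in $\tilde O(n^{5/4})$ time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since 2004, the best deterministic bound for gossiping in unknown directed radio networks has been $\tilde O(n^{4/3})$. We give a protocol that runs in $O(n^{5/4}\log^5 n)$ steps. The same protocol takes $\tilde O(nm^{1/5})$ steps on networks with $m$ edges and $\tilde O(n\sqrt\Delta)$ steps on networks of maximum in-degree $\Delta$, without knowing $m$ or $\Delta$.

## 1. Introduction

### The problem

We use the standard ad-hoc radio model [3]. The network is a strongly connected digraph $G=(V,E)$. Nodes have distinct labels from $[n]=\{0,\dots,n-1\}$, where $n=O(|V|)$. Initially a node knows only $n$, its label, and its own *rumor*.

All nodes start together and work in synchronous steps. In each step a node either transmits or listens. A listening node receives a message if and only if exactly one of its in-neighbors transmits. A collision cannot be distinguished from silence. Message size and local computation are unrestricted. *Gossiping* is the task of delivering every rumor to every node.

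### Previous results

Chrobak, Gąsieniec and Rytter [5] gave the first subquadratic deterministic protocol, with time $\tilde O(n^{3/2})$. Gąsieniec, Radzik and Xin [9] obtained $\tilde O(n^{4/3})$ in 2004. Since then only the logarithmic factors have improved [10]. The best lower bound is $\Omega(n\log n)$ [2, 3], and randomized protocols achieve $\tilde O(n)$ [7].

In 2026, Wu and Chrobak [11] described closing or reducing this gap as a major open problem. They obtained $\tilde O((mn)^{3/5})$ for networks with $m$ edges, which beats $n^{4/3}$ when $m$ is below $n^{11/9}$. They also obtained $\tilde O(n\sqrt\Delta)$ when all in-degrees and out-degrees equal $\Delta$. For networks whose in-degrees are only bounded by $\Delta$, the corresponding bound was $\tilde O(n\Delta)$ [9].

### New results

Let $\kappa(G)$ be the least positive integer $K$ such that at most $K^3$ nodes have in-degree greater than $K^2$.

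**Theorem 1.** There is a deterministic protocol that completes gossiping on every strongly connected network $G$ in
$$O\big(n\cdot\min\{n^{1/4},\kappa(G)\}\cdot\log^5 n\big)$$
steps. The protocol does not need to know $\kappa(G)$.

We have $\kappa(G)\le\lceil\sqrt\Delta\rceil$. Also $\kappa(G)\le\lceil m^{1/5}\rceil$, because at most $m/K^2$ nodes have in-degree above $K^2$. The theorem therefore gives three improvements.

| Networks | Previous bound | This paper |
|---|---|---|
| all | $\tilde O(n^{4/3})$ [9, 10] | $\tilde O(n^{5/4})$ |
| $m$ edges | $\tilde O((mn)^{3/5})$ [11] | $\tilde O(nm^{1/5})$ |
| in-degree at most $\Delta$ | $\tilde O(n\Delta)$ [9]; $\tilde O(n\sqrt\Delta)$ if regular [11] | $\tilde O(n\sqrt\Delta)$ |

This settles whether the exponent $4/3$ can be lowered. It does not close the gap to $\tilde\Omega(n)$. It uses labels from a linear range, as do [3, 5, 11], whereas [9, 10] also allow polynomially large labels. As in those two papers, the transmission schedule is obtained by the probabilistic method.

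### Ideas and credit

The proof has two independent parts.

**Disseminating $K^3$ messages in time $\tilde O(nK)$ (Section 3).** Our procedure resembles the asynchronous contention resolution protocol of De Marco, Kowalski and Stachowiak [8]. On their single channel, congestion cannot last, because it produces successes and each success switches off one of boundedly many contenders. Their random schedule fails with probability exponentially small in the number of contenders, so one fixed schedule works for all wake-up patterns.

In our setting the contenders are messages, and a wake-up is the arrival of a message at a node. A global broadcast replaces the acknowledgement. We show that in every period of $\tilde O(n)$ steps, either many messages are switched off or all of them spread quickly.

**Reducing $n$ rumors to $O(n/\lambda)$ messages (Section 4).** Suppose that every node knows the network up to distance $\tilde O(\lambda)$ upstream. With no further communication, the nodes can nominate $O(n/\lambda)$ *landmarks* whose knowledge, once disseminated, halves a common bound on the number of undelivered rumors in every ball. Logarithmically many halvings deliver all rumors. Taking $\lambda=K=n^{1/4}$ balances the two parts.

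Several other ingredients have precedents. Broadcasting from the most heavily loaded node is from [5]. Replaying a transmission sequence, and progress by repeated halving, are used in [9]. Charging delays to recently activated nodes is used in [4]. Selecting by message name and sender label together appears in [11]. Lemma 5 uses a directed version of the ruling set construction of [1].

## 2. Preliminaries

We enlarge the label range so that $n$ is a power of $16$ with $n\ge16$, and put $L=\log_2 n$. From now on we use only $|V|\le n$. We identify nodes with their labels, and every rumor carries the label of its origin.

We need three standard tools.

**(T1) Round robin.** In $n$ steps, with node $v$ transmitting in step $v$, every node hears all its in-neighbors.

**(T2) Strong selectors** [6]. For each $s$ there is a sequence of $O(s^2L)$ subsets of $[n]$ with the following property. For every $A\subseteq[n]$ with $|A|\le s+1$ and every $a\in A$, some member of the sequence meets $A$ exactly in $\{a\}$. If a set of nodes transmits according to this sequence and the others stay silent, then each node of in-degree at most $s$ hears all its participating in-neighbors.

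**(T3) Maximum and broadcast** [5]. Suppose each node holds an integer in $\{0,\dots,n\}$ and a message. In a fixed number $O(nL^3)$ of steps, all nodes can learn the largest integer and the message of one node that attains it.

In a digraph $D$, let $d(x,v)$ be the length of a shortest directed path from $x$ to $v$. Node $x$ is an *ancestor* of $v$ if $d(x,v)<\infty$. The *ball* of $v$ is
$$B(v,r)=\{x:d(x,v)\le r\}.$$
The *$r$-view* of $v$ is the labeled subgraph induced on $B(v,r)$. If $d(u,v)\le a$, then the $(r+a)$-view of $v$ determines the $r$-view of $u$.

## 3. Disseminating few tokens

A *token* consists of a name in $[n]$ and a payload. Many nodes may hold copies of a token, and copies with the same name have the same payload. A node may hold many tokens. The nodes are not told which tokens exist.

**Proposition 2.** Let $K$ be a power of two with $2\le K\le n^{1/4}$. There is a deterministic procedure $\mathrm{Collect}(K)$, of fixed length $O(nKL^4)$, that delivers all tokens to all nodes whenever there are at most $20K^3$ distinct tokens.

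Throughout this section, put
$$q=K^2,\qquad S=8n/q,\qquad J=\log_2S,\qquad b=160\,qL(L+1).$$
Note that $J\le2L$. Also $S\ge8q$, because $q\le\sqrt n$.

### 3.1 The schedule

The schedule has $S$ *rounds*, numbered $0,\dots,S-1$. Each round consists of $J$ *blocks* of $b$ steps, numbered $0,\dots,J-1$. Its total length is $SJb=O(nL^3)$.

For $0\le j<J$, a *window of order $j$* is an interval of rounds
$$W=\{a2^j,\dots,(a+1)2^j-1\}\subseteq\{0,\dots,S-1\},$$
where $a$ is an integer. Its *length* is $|W|=2^j$. The *steps of $W$* are the $b|W|$ steps in block $j$ of these rounds. Each step belongs to exactly one window, and there are fewer than $2S$ windows.

To each step $\tau$ we assign a set of token names $Y_\tau\subseteq[n]$ and a set of node labels $Z_\tau\subseteq[n]$.

Let $y\in Q\subseteq[n]$. A window $W$ is *$(y,Q)$-good* if, for every $H\subseteq[n]$ with $1\le|H|\le|W|$, some step $\tau$ of $W$ satisfies
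$$Y_\tau\cap Q=\{y\}\quad\text{and}\quad|Z_\tau\cap H|=1.\tag{1}$$
Otherwise $W$ is *$(y,Q)$-bad*.

**Lemma 3.** The sets $Y_\tau,Z_\tau$ can be chosen so that, for every $Q$ with $|Q|\le q$ and every $y\in Q$, the lengths of all $(y,Q)$-bad windows sum to at most $q$.

*Proof.* Choose all the sets independently. Put each name in $Y_\tau$ independently with probability $1/(2q)$. To form $Z_\tau$, choose $i$ uniformly from $\{1,\dots,L+1\}$, then include each label independently with probability $2^{-i}$.

Fix $y$, $Q$ and a nonempty $H$. First,
$$\Pr[Y_\tau\cap Q=\{y\}]\ge\frac1{2q}\Big(1-\frac{q-1}{2q}\Big)\ge\frac1{4q}.$$
Second, for one value of $i$ the number $\mu=|H|2^{-i}$ lies in $(1/4,1/2]$. Given that value, $|Z_\tau\cap H|=1$ has probability at least $\mu(1-\mu)\ge1/8$. So each step satisfies (1) with probability at least $1/(32q(L+1))$.

The probability that no step of $W$ satisfies (1) is thus at most $e^{-5L|W|}\le n^{-5|W|}$. There are at most $n^{|W|}$ choices of $H$, so
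$$\Pr[W\text{ is }(y,Q)\text{-bad}]\le n^{-4|W|}.$$

For fixed $(y,Q)$ these events are independent, because distinct windows have disjoint sets of steps. Let $\beta$ be the sum of the lengths of the bad windows. Then
$$\mathbb E\big[n^{2\beta}\big]\le\prod_W\big(1+n^{-2|W|}\big)\le e^{2S/n^2}<2.$$
By Markov's inequality, $\Pr[\beta>q]\le2n^{-2q}$. There are at most $n^q$ pairs $(y,Q)$, and $2n^{-q}<1$. A union bound completes the proof. ∎

Fix such a choice. It depends only on $n$ and $K$, so it is part of the protocol.

### 3.2 The procedure

Every token is *live* or *retired*, and initially all are live. Nodes keep every token they receive. $\mathrm{Collect}(K)$ consists of $20K+5KL$ *periods*, each with four parts. In parts 1–3, a transmitting node sends all live tokens that it currently holds.

1. **Start.** Run a round robin.

2. **Spread.** Run the schedule as follows. Call $v$ a *fresh holder* of $y$ if it first receives $y$ in part 1 or 2 of the current period. Its *arrival time* for $y$ is the round of that reception, or $0$ if the reception was in part 1.

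   Let $\tau$ be a step of a window $W'$, and let $W$ be the preceding window of the same order. Node $v$ transmits in step $\tau$ if and only if $v\in Z_\tau$ and $v$ is a fresh holder of some $y\in Y_\tau$ with arrival time in $W$. If $W'$ has no predecessor, nobody transmits.

3. **Accumulate.** Run a round robin. Then replay part 2, with every node transmitting in exactly the steps in which it transmitted there. Then run another round robin.

4. **Retire.** Using (T3), find a node holding the largest number of live tokens and broadcast those tokens. They become retired.

A period takes $O(nL^3)$ steps, so the procedure takes $O(nKL^4)$ steps. All nodes always know exactly which tokens are retired.

Call a period *light* if it retires at most $q$ tokens. In a light period, no node holds more than $q$ live tokens at the end of part 3.

**Lemma 4.** Let $y$ be live at the start of a light period. By the end of part 2, either every node holds $y$, or $y$ has at least $n/(4qL)$ fresh holders.

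*Proof.* Let $f$ be the number of fresh holders of $y$, and suppose some node lacks $y$ at the end of part 2. By strong connectivity there is an edge $(v,u)$ such that $v$ holds $y$ at that time and $u$ does not.

*A route of $y$.* If a node held $y$ before the period, all its out-neighbors hold $y$ after part 1. Hence $v$ is fresh, and every node that first receives $y$ in part 2 receives it from a fresh holder. Tracing first receptions backwards gives a path of distinct fresh holders
$$v_0,v_1,\dots,v_p=v.$$
Here $v_0$ first received $y$ in part 1, and each later node first received $y$ from its predecessor in part 2. Let $t_i$ be the arrival time of $v_i$. Put $v_{p+1}=u$ and $t_{p+1}=S$. Then
$$0=t_0\le t_1\le\dots\le t_{p+1}=S.$$

*The whole route meets at most $q$ tokens.* Let $Q$ be the set of names of live tokens held, at the end of part 2, by $v_1,\dots,v_{p+1}$ or by their in-neighbors. Then $y\in Q$.

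After the first round robin of part 3, each token of $Q$ is held by one of $v_1,\dots,v_{p+1}$. The replay has the same transmitters as part 2 in every step, so it reproduces the receptions $v_0\to v_1\to\dots\to v_p$ in this order. The last round robin delivers the tokens of $v_p$ to $u$. Thus $u$ holds all of $Q$ at the end of part 3. Since the period is light, $|Q|\le q$.

*Charging a slow hop.* Call a window $W$ *crowded* if more than $|W|$ fresh holders of $y$ have their arrival time in $W$. Windows of one order are disjoint, so the lengths of all crowded windows sum to at most $Jf$.

Consider an index $i\le p$ with $\delta_i=t_{i+1}-t_i\ge2$. Choose $j$ with $2^{j+1}\le\delta_i<2^{j+2}$, and note that $j<J$. Let $W_i$ be the window of order $j$ containing $t_i$, and let $W_i'$ consist of the next $2^j$ rounds. The last round of $W_i'$ is at most
$$t_i+2^{j+1}-1<t_{i+1}\le S.$$
So $W_i'$ is a window of the schedule, and $v_{i+1}$ still lacks $y$ when it ends.

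We claim that $W_i$ is crowded or $W_i'$ is $(y,Q)$-bad. Suppose neither holds. Let $H$ be the set of in-neighbors of $v_{i+1}$ that are fresh holders of $y$ with arrival time in $W_i$. Then $v_i\in H$ and $|H|\le2^j$, so some step $\tau$ of $W_i'$ satisfies (1).

All live tokens held by $v_{i+1}$ and its in-neighbors have names in $Q$. So in step $\tau$, only $y$ can cause any of these nodes to transmit. Therefore $v_{i+1}$ listens, and its only transmitting in-neighbor is the unique member of $Z_\tau\cap H$. Hence $v_{i+1}$ receives $y$ during $W_i'$, a contradiction. This proves the claim.

*Summing the delays.* The windows $W_i$ are distinct, since $W_i$ contains $t_i$ and ends before $t_{i+1}$. Their successors $W_i'$ are therefore distinct too. Also $\delta_i<4|W_i|=4|W_i'|$. By the claim and Lemma 3, the delays $\delta_i\ge2$ sum to at most $4(Jf+q)$. The remaining delays sum to at most $p+1\le f$. Since $4q\le S/2$,
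$$S\le f+4Jf+4q\le5Jf+S/2.$$
It follows that $f\ge S/(10J)\ge n/(4qL)$. ∎

*Proof of Proposition 2.* A period that is not light retires more than $K^2$ tokens, so there are at most $20K$ such periods. The first $20K+KL$ periods therefore include at least $KL$ light ones. By Lemma 4, every token still live after them is held by at least
$$\min\Big\{|V|,\;KL\cdot\frac n{4K^2L}\Big\}\ge\frac{|V|}{4K}$$
nodes.

By averaging, in each later period some node holds at least a $1/(4K)$ fraction of the live tokens. So at least that fraction is retired. After the remaining $4KL$ periods, the number of live tokens is at most $ne^{-L}<1$. ∎

## 4. Landmarks

This section is purely combinatorial. Let $D$ be any digraph with distinct labels from $[n]$, not necessarily strongly connected. Let $\lambda$ be a positive integer.

### 4.1 Nominating few ancestors

Let $h(v)$ be the largest number of distinct nodes on a directed walk ending at $v$. Call $v$ *deep* if $h(v)\ge\lambda$.

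Every node reachable from a deep node is deep. A walk that witnesses depth has a suffix with exactly $\lambda$ distinct nodes, and this suffix lies in $B(v,\lambda)$. So the $\lambda$-view of $v$ determines whether $v$ is deep.

**Lemma 5.** There is a rule by which every deep node $v$, using only its $14\lambda L$-view, nominates a node of $B(v,9\lambda L)$, such that at most $2n/\lambda$ distinct nodes are nominated.

A nominated node need not know that it has been nominated.

*Proof.* We define two sets, each of size at most $n/\lambda$, and then show how to nominate from their union.

*Roots.* The function $h$ is constant on each strongly connected component $C$. It satisfies
$$h(C)=|C|+\max_{C'}h(C'),$$
where $C'$ ranges over the other components with an edge into $C$, and an empty maximum is $0$. If such components exist, let the *parent* of $C$ be one that attains the maximum, breaking ties by smallest node label.

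The parent pointers form a forest on the components. Let $\mathrm{root}(C)$ be the smallest label in the root component of the tree containing $C$. This node is an ancestor of $C$, and it is determined by the subgraph induced on the ancestors of $C$.

The components on the parent chain starting at $C$ contain exactly $h(C)$ nodes. So a tree with a deep component contains at least $\lambda$ nodes. Hence $\mathrm{root}(C)$ takes at most $n/\lambda$ values over all deep components $C$.

*Centers.* Initially every deep node is a candidate. Process the $2L$ pairs $(i,e)$, where $i$ is a bit position and $e\in\{0,1\}$, in a fixed order. In pass $(i,e)$, simultaneously delete every candidate $v$ whose $i$th bit is $e$ and whose ball $B(v,2\lambda)$ contains a candidate with $i$th bit $1-e$. Call the survivors *centers*. They have three properties.

- **(a)** Distinct centers $z',z$ satisfy $d(z',z)>2\lambda$. Otherwise $z$ would have been deleted in a pass for a bit in which their labels differ.
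- **(b)** Every deep $v$ has a center in $B(v,4\lambda L)$. Indeed, a candidate that causes a deletion survives that pass, so the distance to $v$ from the nearest candidate grows by at most $2\lambda$ per pass.
- **(c)** Whether a node is a center is determined by its $5\lambda L$-view. Testing depth needs radius $\lambda$, and each pass adds $2\lambda$.

For deep $v$, let $c(v)$ be the center $z$ that minimizes the pair $(d(z,v),z)$ lexicographically. By (b) and (c), the $9\lambda L$-view of $v$ determines $c(v)$.

The *cell* of a center $z$ is the set of deep nodes $v$ with $c(v)=z$. Every node on a shortest path from $c(v)$ to $v$ lies in the cell of $c(v)$, since a better center for that node would also be better for $v$. Call a center *large* if its cell has at least $\lambda$ nodes. Cells are disjoint, so there are at most $n/\lambda$ large centers.

*The rule.* Let $v$ be deep, let $z=c(v)$, and let $A$ be the set of deep nodes in $B(z,\lambda)$.

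1. Suppose some $u\in A$ has $c(u)\ne z$. Take the smallest such $u$ and nominate $c(u)$. By (a),
$$d(c(u),u)\ge d(c(u),z)-d(u,z)>\lambda,$$
so $c(u)$ is large. By (b), its distance to $v$ is at most $4\lambda L+\lambda+4\lambda L\le9\lambda L$.

2. Suppose $A$ lies in the cell of $z$ and $|A|\ge\lambda$. Nominate $z$, which is large.

3. Suppose $A$ lies in the cell of $z$ and $|A|<\lambda$. Nominate $\mathrm{root}(C)$, where $C$ is the strongly connected component of $z$.

We must check that case 3 is local. A shortest path from a deep ancestor of $z$ to $z$ consists of deep nodes. If it had more than $\lambda$ edges, its last $\lambda+1$ nodes would lie in $A$, which is impossible. So $A$ is the set of all deep ancestors of $z$. All of them are reachable from $z$, since they lie in its cell. Conversely, every node of $C$ is a deep ancestor of $z$. Thus $A=C$.

A simple path ending at $z$ therefore consists of non-deep nodes followed by nodes of $C$. Each of these two parts has fewer than $\lambda$ nodes. So every ancestor of $z$ lies in $B(z,2\lambda)$. In particular, $\mathrm{root}(C)$ lies in $B(v,6\lambda L)$ and is determined by the $6\lambda L$-view of $v$.

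Finally, $A\subseteq B(v,5\lambda L)$. So the $14\lambda L$-view of $v$ determines $A$ and every $c(u)$ with $u\in A$, and hence the whole rule. ∎

### 4.2 The halving lemma

Put $\ell=72\lambda L$.

**Lemma 6.** Let $X$ be a set of nodes, let $\rho\ge2\ell$ be an integer, and let $k>0$. Suppose that $|X\cap B(v,\rho)|\le k$ for every node $v$. Suppose also that each node knows $\rho$, $k$, its $(\rho+\ell)$-view, and which nodes of that view are in $X$.

Then each node $w$ can nominate a set of *landmarks* in $B(w,\ell)$ so that:

1. there are at most $18n/\lambda$ distinct landmarks;
2. if a simple path with $8\lambda$ edges starts at $v$, then some landmark $z$ satisfies
$$\big|\big(X\cap B(v,\rho-2\ell)\big)\setminus B(z,\rho)\big|\le k/2.$$

*Proof.* Define a smoothed ball size by
$$\varphi(t)=\min\Big\{1,\max\Big\{0,\frac{\rho-t}{\ell}\Big\}\Big\},\qquad\Phi(v)=\sum_{x\in X}\varphi(d(x,v)),$$
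with $\varphi(\infty)=0$. Then $0\le\Phi(v)\le k$, and $\Phi(v)$ can be computed from the $\rho$-view of $v$.

Let $z$ be an ancestor of $w$. For each of the at most $k$ nodes $x\in X\cap B(z,\rho)$, the triangle inequality gives
$$\varphi(d(x,w))\ge\varphi(d(x,z))-d(z,w)/\ell.$$
These nodes account for all of $\Phi(z)$. In addition, every node of $X\cap B(w,\rho-\ell)$ outside $B(z,\rho)$ contributes $1$ to $\Phi(w)$. Therefore
$$\big|\big(X\cap B(w,\rho-\ell)\big)\setminus B(z,\rho)\big|\;\le\;\Phi(w)-\Phi(z)+\frac{k\,d(z,w)}{\ell}.\tag{2}$$
The left side is nonnegative, so $\Phi$ decreases by at most $k/\ell$ along any edge.

For $s=0,\dots,8$, let $D_s$ be the subgraph induced on $\{v:\Phi(v)\ge sk/8\}$. Apply Lemma 5 separately in each $D_s$, and let the landmarks be all nominated nodes. A node's $14\lambda L$-view in $D_s$ can be computed from its $(\rho+14\lambda L)$-view in $D$, and $14\lambda L\le\ell$. There are at most $9\cdot2n/\lambda$ landmarks, which proves property 1.

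For property 2, split the given path into eight consecutive pieces of $\lambda$ edges each. The net increases of $\Phi$ over these pieces sum to at most $k$. So some piece $P$, from $u$ to $w$, satisfies $\Phi(w)-\Phi(u)\le k/8$. At every node of $P$, the value of $\Phi$ is at least
$$\Phi(u)-k\lambda/\ell\;\ge\;\Phi(w)-k/4.$$

Let $s\le8$ be largest such that $P$ lies in $D_s$. The minimum of $\Phi$ on $P$ is less than $(s+1)k/8$, so $\Phi(w)<(s+3)k/8$.

The piece $P$ shows that $w$ is deep in $D_s$. Hence $w$ nominates a node $z$ with $\Phi(z)\ge sk/8$ and $d(z,w)\le9\lambda L=\ell/8$. For this pair, the right side of (2) is at most $3k/8+k/8=k/2$. Finally, $d(v,w)\le8\lambda\le\ell$, so $B(v,\rho-2\ell)\subseteq B(w,\rho-\ell)$. ∎

## 5. The gossiping protocol

A rumor is *published* once it has appeared in the payload of a retired token. All nodes know the same set of published rumors.

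First, each node learns its in-degree by (T1) and the largest label in the network by (T3). The protocol then runs a *trial* for each $K=2,4,8,\dots,n^{1/4}$. After each trial it uses (T3) to test whether any node's own rumor is unpublished. If none is, all nodes stop.

### The trial with parameter $K$

Put
$$\lambda=n/K^3,\qquad\ell=72\lambda L,\qquad\rho_i=2\ell(L+1-i)\quad(0\le i\le L+1),\qquad R=\rho_0+\ell.$$

The node with the largest label is a *terminal*. If $K<n^{1/4}$, every node of in-degree greater than $K^2$ is also a terminal. Let $D$ be the subgraph of $G$ induced on the non-terminals. All balls and views below are taken in $D$.

**A. Learn the views.** The non-terminals perform $R+1$ *exchanges* while the terminals stay silent. If $K=n^{1/4}$, an exchange is a round robin. Otherwise it is a run of (T2) with $s=K^2$.

In either case an exchange takes $O(K^4L)$ steps, and every node of $D$ hears all its in-neighbors in $D$. The first exchange reveals their labels. In later exchanges, nodes forward all rumors and in-neighbor lists that they know. At the end, each node of $D$ knows its $R$-view and the rumors of all nodes in it.

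**B. Collect from the terminals.** Run a round robin in which every node sends all rumors it knows. Each terminal then creates a token, named by its label, containing all rumors it knows. Run $\mathrm{Collect}(K)$.

**C. Halve repeatedly.** For $i=0,\dots,L$, do the following.

- Let $X_i$ be the set of nodes of $D$ whose rumors are currently unpublished.
- Apply the rule of Lemma 6 with $X=X_i$, $\rho=\rho_i$ and $k=n/2^i$. This needs no communication.
- Every node that nominates $z$ creates a token named $z$, whose payload consists of the rumors of $B(z,\rho_i)$.
- Run a new instance of $\mathrm{Collect}(K)$ on these tokens.

A node $w$ that nominates $z$ knows the payload, because $d(z,w)+\rho_i\le R$. Different nominators of $z$ create identical tokens. The rule of Lemma 6 is defined even when its hypothesis on ball sizes fails. So every trial is well defined and has a fixed length.

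**Lemma 7.** If $K\ge\kappa(G)$ or $K=n^{1/4}$, the trial publishes every rumor.

*Proof.* In either case there are at most $K^3+1$ terminals. By Proposition 2, stage B retires all its tokens. This publishes the rumors of the terminals. It also publishes the rumors of $B(w,R)$ for every $w\in D$ that has an edge to a terminal.

Let $X_{L+1}$ be the set of nodes of $D$ whose rumors are unpublished at the end of the trial. We show by induction that, for $0\le i\le L+1$,
$$|X_i\cap B(v,\rho_i)|\le n/2^i\qquad\text{for every }v\in D.\tag{3}$$

This is trivial for $i=0$. Assume it for some $i\le L$. Then $\rho_i\ge2\ell$, and Lemma 6 applies. Iteration $i$ creates at most $18n/\lambda=18K^3$ tokens, so all of them are retired. Fix $v\in D$, and recall that $\rho_{i+1}=\rho_i-2\ell$.

Suppose first that a simple path with $8\lambda$ edges starts at $v$ in $D$. By Lemma 6, some retired token contains the rumors of all but at most $n/2^{i+1}$ nodes of $X_i\cap B(v,\rho_{i+1})$. This gives (3) for $v$ and $i+1$.

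Otherwise, take a shortest path in $G$ from $v$ to the set of terminals. It exists by strong connectivity. All its nodes except the last lie in $D$. Its last non-terminal $w$ therefore satisfies $d(v,w)<8\lambda$. Hence $B(v,\rho_{i+1})\subseteq B(w,R)$, and all rumors of this ball were published in stage B. This completes the induction.

For $i=L+1$ we have $\rho_i=0$, and (3) reads $|X_{L+1}\cap\{v\}|\le1/2$ for every $v\in D$. So $X_{L+1}$ is empty. ∎

*Proof of Theorem 1.* In the trial with parameter $K$, stage A takes
$$O(R\cdot K^4L)=O(\lambda L^2\cdot K^4L)=O(nKL^3)$$
steps. Stages B and C make $L+2$ calls to $\mathrm{Collect}(K)$, which take $O(nKL^5)$ steps in total. The initialization and each termination test take $O(nL^3)$ steps.

The protocol stops only when every rumor is published, and hence known to every node. By Lemma 7, this happens in a trial with $K\le2\min\{n^{1/4},\kappa(G)\}$. Summing the geometrically increasing trial lengths gives the stated bound. ∎

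## 6. What remains open

With labels from a linear range, the deterministic complexity of gossiping now lies between $\Omega(n\log n)$ and $O(n^{5/4}\log^5n)$. Whether $\tilde O(n)$ is achievable remains open. It is also open whether the exponent $4/3$ can be lowered for polynomially large labels, where a round robin is too slow.
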